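\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\K}{\mathbb{K}}

\title[One finite Gr\"obner basis algebra with two unsolvable problems]
{One finite Gr\"obner basis algebra with unsolvable nilpotency and zero divisors problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov-Pogodaev and Malev proved that a finite Gr\"obner basis does not guarantee an algorithm
recognizing nilpotent elements, nor one recognizing zero divisors. We give a short proof of both
statements. It uses a single algebra, defined by one family of relations and two boundary relations,
in which all the products we need have explicit normal forms.
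\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Markov \cite{Markov} and Post \cite{Post}, a finitely presented semigroup, and hence a
finitely presented algebra, may have an unsolvable word problem. This cannot happen if the relations form a
finite Gr\"obner basis, because every element then has a computable normal form \cite{Bergman}.

Latyshev asked whether a finite Gr\"obner basis also allows one to recognize nilpotent elements and zero
divisors. Both can be recognized in automaton monomial algebras \cite{BBL}, and Iyudu \cite{Iyudu} recognized
one-sided zero divisors in algebras with one-sided bounded processing.

In general the answer is negative. Ivanov-Pogodaev \cite{IP} showed this for zero divisors.
Ivanov-Pogodaev and Malev \cite{IPM} then settled the nilpotency question and shortened the construction for
zero divisors (see also the survey \cite{Survey}). We prove their results in the following form.

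\begin{theorem*}
Over any field there is a finitely generated algebra, whose defining relations form a finite Gr\"obner basis,
such that no algorithm decides whether a given word is nilpotent, and no algorithm decides whether a given
word is a zero divisor. Each relation equates a word to a word or to zero.
\end{theorem*}

Two ideas are taken from \cite{IPM}: a letter $t$ performs one step of a Turing machine as it passes through the
word recording the tape, and the leading words of the relations are chosen not to overlap. We also use two
standard tools, the description of a Turing machine as a cellular automaton (see \cite{Smith}) and an order of
wreath product type (see \cite{Sims}).

The proof in \cite{IPM} uses two algebras, with twelve and eleven families of relations. For each of them it
checks the simulation case by case and analyses the chains of relations that lead to zero. For zero divisors it
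also needs cancellation lemmas and a minimal counterexample argument for linear combinations. Two changes remove
these steps. First, our letter $t$ does not search for the head. It applies the same rule at every cell, so the
simulation takes one line. Second, we write down the normal forms of the relevant products. The normal form of a
product remembers how many steps the machine has made, and this makes multiplication injective on basis words.
So linear combinations cannot cancel, and no second algebra is needed.

\section{The plan of the construction}

We fix a field $\K$ and work with associative $\K$-algebras with identity. A nonzero element $Z$ is a
\emph{zero divisor} if $XZ=0$ or $ZX=0$ for some $X\ne0$.

To the $k$-th configuration of a computation we attach a word $W_k$, and we put $W_k=0$ if the machine
stops before making $k$ steps. The relations will give $tW_k=W_{k+1}t$, and both results will be read off from
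this identity.

The only algebraic tool is the simplest case of the Diamond Lemma \cite[Theorem 1.2]{Bergman}. A
\emph{reduction order} is a well-order on words that is preserved by multiplication on either side. Consider
relations $u_i=v_i$, where $u_i$ is a nonempty word, called \emph{leading}, and $v_i$ is zero or a smaller word in a
fixed reduction order. Suppose that the leading words \emph{do not overlap}: none is a subword of another, and no
nonempty proper suffix of a leading word is a prefix of a leading word. The lemma says that the elements
$u_i-v_i$ then form a Gr\"obner basis. That is, the \emph{normal} words, those with no leading word as a subword,
form a linear basis of the algebra defined by the relations.

\section{A universal Turing machine as a local rule}

Fix a deterministic Turing machine with one two-way infinite tape and with unsolvable halting problem. Any
universal machine will do, for instance Minsky's machine \cite{Minsky}, which is the one used in \cite{IPM}. Let $Q$
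be its set of states, $C$ its set of tape colors, and $b\in C$ the blank. For each pair in $Q\times C$ the
machine either stops, or recolors the current cell, enters a new state and moves one cell left or right.

\subsection*{Letters}
Put $\Sigma=C\sqcup(Q\times C)$. The \emph{head letter} $(q,c)$ stands for a cell of color $c$ scanned in
state $q$. It is a \emph{stop letter} if the machine stops at this pair. A \emph{configuration} is a word over
$\Sigma$ with exactly one head letter; the cells outside the word are blank.

\subsection*{The local rule}
The next content of a cell is determined by its present content $y$ and the contents $x,z$ of its left and right
neighbors. Put $f(x,y,z)=0$ if $xyz$ contains a stop letter or more than one head letter. Otherwise let
$f(x,y,z)\in\Sigma$ be this next content, namely
\begin{itemize}
\item the color written by the machine, if $y$ is a head letter;
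\item $(q,y)$, if $x$ or $z$ is a head letter that sends the head to the middle cell in state $q$;
\item $y$ in the remaining cases.
\end{itemize}
For a configuration $U$, spell the word $bbUbb$ as $x_1x_2\cdots x_m$ and put
\[
U'=f(x_1,x_2,x_3)\,f(x_2,x_3,x_4)\cdots f(x_{m-2},x_{m-1},x_m).
\]
If $U$ contains a stop letter, then $U'=0$. Otherwise $U'$ is the next configuration, written on the cells of $U$
and one more cell on each side.

\section{Defining relations for both questions}

Let $A$ be the algebra with generators $\Sigma\sqcup\{t,L,R\}$ and relations
\begin{align}
tL&=Lbb\,t, \label{r1}\\
t\,xyz&=f(x,y,z)\,t\,yz \qquad (x,y,z\in\Sigma), \label{r2}\\
t\,bbR&=bbR\,t. \label{r3}
\end{align}
The relations \eqref{r2} apply the local rule. The other two carry $t$ across the ends of the tape and supply
new blank cells.

\begin{proposition}\label{basis}
The relations \eqref{r1}--\eqref{r3} form a finite Gr\"obner basis whose leading words are the left-hand sides.
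\end{proposition}

\begin{proof}
Write each word as $X_0tX_1\cdots tX_n$, with no $t$ in the blocks $X_i$. Compare words first by $n$, and then by
$X_n,X_{n-1},\dots,X_0$ in turn, using the degree-lexicographic order on blocks. This is a well-order.
Multiplication by a letter either attaches that letter to an end block or adds an empty end block, so it
preserves comparisons. Thus we have a reduction order. Each nonzero side of a relation contains one $t$, and the
block after $t$ is longer on the left-hand side. Hence the left-hand sides are leading.

Each leading word begins with $t$ and contains no other $t$, and none is a prefix of another. So they do not
overlap, and the Diamond Lemma applies.
\end{proof}

Now fix a configuration $U=U_0$. Let $U_{k+1}=U_k'$ for as long as the machine runs, and put
\[
W_k=Lbb\,U_k\,bbR,\qquad W=W_0 .
\]
If $U_N$ contains a stop letter, put $W_k=0$ for all $k>N$.

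\begin{proposition}\label{step}
For every $k\ge0$ we have $t^kW=W_kt^k$ in $A$.
\end{proposition}

\begin{proof}
By induction it suffices to show that $tW_k=W_{k+1}t$. If $W_k=0$, both sides vanish. Otherwise we apply
\eqref{r1}, then \eqref{r2} repeatedly, and then \eqref{r3}:
\[
tW_k=Lbb\;t\,bbU_kbb\,R=Lbb\;U_k'\;t\,bbR=Lbb\,U_k'\,bbR\;t=W_{k+1}t. \qedhere
\]
\end{proof}

\section{Nilpotency and halting}

\begin{theorem}\label{nil}
The word $tW$ is nilpotent in $A$ if and only if the machine started at $U$ halts.
\end{theorem}

\begin{proof}
Proposition \ref{step} and induction on $n$ give
\[
(tW)^n=W_1W_2\cdots W_n\,t^n .
\]
If the machine halts, then $W_n=0$ for some $n$, and so $(tW)^n=0$. If it does not halt, the right-hand side is a
word in which no $t$ is followed by a different letter. Such a word is normal, and hence nonzero.
\end{proof}

\section{Zero divisors and halting}

Here we test the word $WR$; the extra letter $R$ stops the letters $t$ that have passed through $W$. This word
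contains no $t$, so it is normal and nonzero.

\begin{theorem}\label{zero}
If the machine started at $U$ halts, then $WR$ is a zero divisor in $A$. If it does not halt, then
$X\cdot WR\cdot Y\ne0$ for all nonzero $X,Y\in A$; in particular, $WR$ is not a zero divisor.
\end{theorem}

\begin{proof}
If the machine halts, then $t^n\cdot WR=W_nt^nR=0$ for some $n$, while the normal word $t^n$ is nonzero.

Suppose that it does not halt. Write an arbitrary normal word as $Vt^k$, where $k\ge0$ and the (possibly empty)
word $V$ does not end in $t$. By Proposition \ref{step},
\begin{equation}\label{product}
Vt^k\cdot WR=V\,W_k\,t^kR .
\end{equation}

\emph{The word on the right is normal.} A leading word cannot begin after $V$, since every $t$ there is followed by
$t$ or $R$. It cannot lie inside $V$, which is normal. If it began in $V$ and ended outside $V$, it would contain
the first letter $L$ of $W_k$. But the only leading word containing $L$ is $tL$, and $V$ does not end in $t$.

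\emph{The word on the right determines $Vt^k$.} Indeed, $k$ is the number of letters between its last two letters
$R$, and deleting the suffix $W_kt^kR$ leaves $V$.

So right multiplication by $WR$ sends distinct normal words to distinct normal words ending in $R$. For $X\ne0$,
the normal form of $X\cdot WR$ is therefore a nonzero linear combination of words ending in $R$. Multiply it,
in the free algebra, by the normal form of $Y\ne0$. The product is nonzero, because the free algebra is a domain.
All its words are normal, because $R$ occurs in a leading word only as the last letter. Hence
$X\cdot WR\cdot Y\ne0$ in $A$. Taking $X=1$ or $Y=1$ shows that $WR$ is not a zero divisor.
\end{proof}

The algebra $A$ does not depend on $U$, and the words $tW$ and $WR$ are computable from $U$. By Theorems \ref{nil}
and \ref{zero}, an algorithm for either of Latyshev's questions in $A$ would decide whether the machine halts.
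Together with Proposition \ref{basis}, this proves the theorem stated in the introduction.

\medskip

We end with two additional features of the examples in \cite{IPM}, which the present construction also provides.

\begin{rem*}
The zero divisors example in \cite{IPM} uses an order by weighted degree. One can even have homogeneous
relations and the ordinary degree-lexicographic order. Add a generator $s$ and replace \eqref{r1} by
$s^3L=Lbb\,t$. All relations are now homogeneous of degree $4$. If $s$ and $t$ are the largest letters, the
left-hand sides are leading, and they still do not overlap. The proof of Proposition \ref{step} gives
$s^{3k}W=W_kt^k$. Theorem \ref{zero} keeps its proof: the annihilating word is $s^{3n}$, the word $s^3L$ takes the
role of $tL$, and \eqref{product} becomes $Vs^{3k}\cdot WR=VW_kt^kR$, where $V$ does not end in $s^3$.
\end{rem*}

\begin{rem*}
The relations \eqref{r1}--\eqref{r3} also present a semigroup with zero. Each of its elements reduces to zero or to a
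normal word, so it embeds in the multiplicative semigroup of $A$ and has a solvable word problem. The elements
$tW$ and $WR$, and the annihilator $t^n$, are all words. Hence the nilpotency problem and the zero divisors
problem are both unsolvable in this semigroup as well.
\end{rem*}

\end{document}
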